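\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{Plancherel theorem for the $BC_{\infty}$ Calogero-Moser operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $BC_\infty$ Calogero-Moser operator of Sergeev and Veselov is realised as a self-adjoint operator in an $L^2$ space of functions of infinitely many variables, and its spectral decomposition is found for every coupling constant $\theta>0$. The spectrum consists of infinitely many series. In the $r$-th series $r$ particles are free and the others form a bound state labelled by a Young diagram; the Jacobi symmetric functions account only for $r=0$. We give the eigenfunctions and the Plancherel measure explicitly and diagonalise all the quantum integrals. As corollaries we obtain a reversible Markov semigroup with an exact spectral gap and a Plancherel theorem for the deformed $BC(m,n)$ operators.
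\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Jacobi differential operator
$$
u(1+u)\frac{d^2}{du^2}+\big(\alpha+1+(\alpha+\beta+2)u\big)\frac{d}{du}
$$
is symmetric with respect to the weight $|u|^\alpha(1+u)^\beta$. On the interval $[-1,0]$ the Jacobi polynomials form a complete system of its eigenfunctions. On the half-line $u\ge0$ they do not. Suppose that $\alpha>-1$, $\beta<\alpha+1$ and $\rho=\frac12(\alpha+\beta+1)<0$. Then only the polynomials of degree less than $-\rho$ are square integrable. The rest of the spectrum is the ray $(-\infty,-\rho^2]$, which is described by the Jacobi transform \cite{Ko}.

In $N$ variables this operator becomes the Calogero-Moser-Sutherland (CMS) operator of type $BC_N$. Its Plancherel theorem is due to Opdam \cite{Op} for non-negative multiplicities. Honda, Oda and Shimeno \cite{HOS} extended it to a range in which series of intermediate dimension appear.

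Sergeev and Veselov \cite{SV} introduced the corresponding operator in infinitely many variables. It acts on the algebra $\Lambda$ of symmetric functions, and in terms of the power sums $p_a$ and $\partial_a=a\,\partial/\partial p_a$ it is
\begin{equation}\label{L}
\begin{split}
\mathcal L={}&\sum_{a,b\ge1}(p_{a+b}+p_{a+b-1})\partial_a\partial_b+\theta\sum_{a,b\ge1}p_ap_b(\partial_{a+b}+\partial_{a+b+1})+\frac{zz'}{\theta}\partial_1\\
&+\sum_{a\ge1}p_a\Big[\big(2\rho+1+(1-\theta)(a-1)\big)\partial_a+\big(z+z'+(1-\theta)a\big)\partial_{a+1}\Big].
\end{split}
\end{equation}
We have divided the $p_a$ of \cite{SV} by $2^a$ and replaced the parameters $k,p,q,h$ used there by
$$
\theta=-k,\quad \rho=h+k,\quad z=h+\tfrac12p+q,\quad z'=h+k-\tfrac12p+\tfrac12 .
$$
They found its quantum integrals and its polynomial eigenfunctions, the {\it Jacobi symmetric functions}, and showed that the deformed $BC(m,n)$ operators are its restrictions. This theory is algebraic. It provides no Hilbert space for $\mathcal L$, and so it cannot say which eigenfunctions are needed for an expansion theorem.

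The aim of this paper is to construct such a space and to prove the expansion theorem. For the box $\Box=(i,j)$ of a Young diagram put
$$
c(\Box)=j-1-\theta(i-1),\qquad \pi(\Box)=(z+c(\Box))(z'+c(\Box)).
$$
Except in the last section we assume that
\begin{equation}\label{adm}
\theta>0,\qquad \rho<\min(0,\Re z,\Re z'),\qquad \pi(\Box)>0\ \text{ for all boxes}.
\end{equation}
The last condition holds, for example, when $z'=\bar z$ is not real. The configuration space is the set $\Omega$ of triples $\omega=(u,v,p_1)$ with
\begin{equation}\label{Omega}
u_1\ge u_2\ge\dots\ge0,\quad -1\le v_1\le v_2\le\dots\le0,\quad \sum u_i-\theta^{-1}\sum v_j\le p_1,
\end{equation}
on which $p_a=\sum u_i^a-\theta^{-1}\sum v_j^a$ for $a\ge2$. It comes from the work of Okounkov and Olshanski \cite{OO} on the asymptotics of Jack polynomials, whose $BC$ version was one of the motivations of \cite{SV}. It carries a probability measure $M$ from the family which Olshanski \cite{Ol1} introduced for harmonic analysis on infinite-dimensional symmetric spaces.

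Our main result (Theorem \ref{main}) is that $\mathcal L$ and all its real integrals are essentially self-adjoint in $L^2(\Omega,M)$ and are diagonalised by the unitary operator
$$
\mathcal F:L^2(\Omega,M)\to\bigoplus_{r=0}^\infty L^2(\Sigma^r,\sigma),\qquad \mathcal Ff(\zeta)=\int_\Omega f\varphi_\zeta\,dM .
$$
A point $\zeta\in\Sigma^r$ is a Young diagram whose first $r$ rows are replaced by continuous parameters. The eigenfunction $\varphi_\zeta$ is the corresponding continuation of Okounkov's binomial formula, and the density of the Plancherel measure $\sigma$ is an explicit product of Gamma functions. The series $r=0$ consists of the Jacobi symmetric functions with $\lambda_1<-\rho$. Every $r\ge1$ also occurs, so the operator has scattering states with any number of free particles.

Expansion theorems in infinitely many variables were known in cases where polynomials suffice: for the Laguerre and Meixner symmetric functions \cite{Ol2} and for several $q$-analogues \cite{CO,Ol4}. For $\theta=1$ Borodin and Olshanski \cite{BO} and Cuenca \cite{Cu} constructed Markov processes on spaces like $\Omega$ by intertwining chains on partitions of finite length, and Olshanski \cite{Ol3} computed the generator of the process of \cite{BO}. As far as we know, the continuous spectrum of such operators has not been described, even for $\theta=1$.

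We borrow the idea of intertwining from \cite{BO}. The Cauchy kernel intertwines $\mathcal L$ with a birth and death chain on partitions with at most $N$ rows. This chain is diagonalised by the continuous dual Hahn polynomials in $N$ variables, a limit of van Diejen's Wilson polynomials \cite{D}, and their orthogonality measure has discrete parts of the kind found by van Diejen and Stokman \cite{DS,St}. The new point is that on the spectral side the passage from $N$ to $N+1$ is multiplication by an explicit function. The Plancherel formula then follows from martingale convergence, without any asymptotic analysis of the eigenfunctions.

In the last section we let $\pi$ vanish at the box $(m+1,n+1)$. The measure $M$ then becomes a Dotsenko-Fateev weight, and we get a Plancherel theorem for the deformed $BC(m,n)$ operator on a real form where it is elliptic. Throughout the paper the condition $\rho<0$ makes the measure finite. We do not treat infinite measures.

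\section{Jacobi symmetric functions and quantum integrals}

Let $P_\kappa$ and $Q_\kappa$ be the dual bases of Jack symmetric functions with parameter $\theta$ (the inverse of the parameter in \cite{Ma}). Put $H(t)=\exp\big(\theta\sum_a p_at^a/a\big)$. The Cauchy identity reads
\begin{equation}\label{Cauchy}
\Phi(t_1,\dots,t_N):=\prod_{i=1}^NH(t_i)=\sum_{l(\kappa)\le N}Q_\kappa P_\kappa(t_1,\dots,t_N).
\end{equation}
We use the notation
$$
[x]_\kappa=\prod_{\Box\in\kappa}(x+c(\Box)),\quad \gamma_\kappa=[z]_\kappa[z']_\kappa,\quad \rho_i=\rho-\theta(i-1),
$$
and we put $s=z-\rho$, $s'=z'-\rho$.

Consider sequences $\zeta=(\zeta_1,\zeta_2,\dots)$ with $\zeta_i=\rho_i$ for large $i$. A partition $\lambda$ is identified with the sequence $\zeta_i=\lambda_i+\rho_i$. Let $\Lambda^*$ be the algebra generated by the functions $\sum_i(\zeta_i^{2l}-\rho_i^{2l})$, $l\ge1$, and let
$$
E(\zeta)=\sum_i(\zeta_i^2-\rho_i^2).
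$$
Setting $\zeta_i=\rho_i$ for $i>N$ maps $\Lambda^*$ onto the algebra $\mathcal P_N$ of symmetric polynomials in $\zeta_1^2,\dots,\zeta_N^2$.

Okounkov's interpolation polynomials $I_\kappa$ form a basis of $\Lambda^*$. The highest term of $I_\kappa$ is $P_\kappa(\zeta_1^2,\zeta_2^2,\dots)$, and $I_\kappa(\lambda)=0$ unless $\kappa\subseteq\lambda$. Their coefficients are continuous in $\theta>0$ and $\rho$. The $I_\kappa$ with $l(\kappa)\le N$ give a basis of $\mathcal P_N$, and the others restrict to zero (see \cite[Sections 2, 3]{SV}). Define the formal series
\begin{equation}\label{binom}
\varphi_\zeta=\sum_\kappa\frac{I_\kappa(\zeta)}{\gamma_\kappa}\,Q_\kappa .
\end{equation}
For a partition $\lambda$ the sum is finite, and $\varphi_\lambda$ is the Jacobi symmetric function normalised by $\varphi_\lambda(0)=1$.

For $i\le N$ put
\begin{equation}\label{V}
V_i^\pm(\zeta)=\frac{(x+s)(x+s')(x+\rho_N)}{2x(2x+1)(x-\rho_{N+1})}\prod_{j\le N,\ j\ne i}\frac{(x+\theta)^2-\zeta_j^2}{x^2-\zeta_j^2},\qquad x=\pm\zeta_i .
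\end{equation}
Here $N$ is any number such that $\zeta_j=\rho_j$ for $j>N$. The result does not depend on $N$, because $\rho_{j+1}=\rho_j-\theta$. Let $\varepsilon_i$ be the $i$-th unit vector.

\begin{thm}\label{SVthm} (Sergeev, Veselov \cite[Sections 3, 4]{SV})
For generic parameters and every $g\in\Lambda^*$ there is a differential operator $\mathcal L_g$ on $\Lambda$ with $\mathcal L_g\varphi_\lambda=g(\lambda)\varphi_\lambda$ for all partitions $\lambda$, and $\mathcal L_E=\mathcal L$. The Pieri formula
\begin{equation}\label{Pieri}
p_1\varphi_\lambda=\sum_{i,\pm}V_i^\pm(\lambda)(\varphi_{\lambda\pm\varepsilon_i}-\varphi_\lambda)
\end{equation}
holds, where $V_i^\pm(\lambda)=0$ if $\lambda\pm\varepsilon_i$ is not a partition.
\end{thm}

Write $gI_\kappa=\sum_\nu g_{\kappa\nu}I_\nu$. Only $\nu\supseteq\kappa$ with $|\nu|-|\kappa|\le\frac12\deg g$ occur here. Comparison with (\ref{binom}) gives
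\begin{equation}\label{Lg}
\mathcal L_gQ_\nu=\sum_{\kappa\subseteq\nu} g_{\kappa\nu}\frac{\gamma_\nu}{\gamma_\kappa}Q_\kappa .
\end{equation}
This formula defines $\mathcal L_g$ for all parameters with $\theta>0$. It also shows that $\mathcal L_g$ acts on formal series and that $\mathcal L_g\varphi_\zeta=g(\zeta)\varphi_\zeta$ for every $\zeta$.

\section{Plancherel measure}

For $r\ge0$ let $\Sigma^r$ be the set of sequences
$$
\zeta=(\ii\tau_1,\dots,\ii\tau_r,\ \rho_{r+1}+\lambda_{r+1},\ \rho_{r+2}+\lambda_{r+2},\dots),
$$
where $\tau_1>\dots>\tau_r>0$ and $\lambda=(\lambda_{r+1},\lambda_{r+2},\dots)$ is a partition with $\rho_{r+1}+\lambda_{r+1}<0$. We call the first $r$ rows {\it continuous} and the others {\it discrete}. Let $\Sigma$ be the union of all $\Sigma^r$.

The square $\zeta_i^2$ is negative in the continuous rows, while $\zeta_i$ itself is negative in the discrete rows. Hence the generators of $\Lambda^*$ are real on $\Sigma$ and separate its points. The subset $\Sigma_N$ where $\zeta_i=\rho_i$ for all $i>N$ has finitely many connected components.

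A sign $\pm$ inside a Gamma function will mean the product over all choices of signs. Put $\Delta_0=1$ and
$$
\Delta_N(\zeta)=\prod_{i=1}^N\frac{\Gamma(s\pm\zeta_i)\Gamma(s'\pm\zeta_i)\Gamma(\rho_N\pm\zeta_i)}{\Gamma(\pm2\zeta_i)\Gamma(-\rho_{N+1}\pm\zeta_i)}\prod_{i<j\le N}\frac{\Gamma(\theta\pm\zeta_i\pm\zeta_j)}{\Gamma(\pm\zeta_i\pm\zeta_j)}.
$$
The functional equation of the Gamma function gives
\begin{equation}\label{balance}
\frac{\Delta_N(\zeta+\varepsilon_i)}{\Delta_N(\zeta)}=\frac{V_i^+(\zeta)}{V_i^-(\zeta+\varepsilon_i)}.
\end{equation}
At $\zeta_N=\rho_N$ the factors containing $\zeta_1,\dots,\zeta_{N-1}$ reduce to $\Delta_{N-1}$, and
\begin{equation}\label{res}
\Res_{\zeta_N=\rho_N}\Delta_N=-k_N\Delta_{N-1},\qquad k_N=\frac{\Gamma(s\pm\rho_N)\Gamma(s'\pm\rho_N)}{\Gamma(\theta)\Gamma(-2\rho_N)\Gamma(\theta-2\rho_N)}.
\end{equation}

For $\zeta\in\Sigma^r$ build the discrete part $\lambda$ from the empty diagram one box at a time, and put
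$$
D(\zeta)=\prod\frac{V_i^+(\xi)}{V_i^-(\xi+\varepsilon_i)},
$$
the product being over the steps $\xi\to\xi+\varepsilon_i$. By (\ref{balance}) this is the value at $\xi=\zeta-\lambda$ of the rational function $\Delta_N(\xi+\lambda)/\Delta_N(\xi)$, where $N$ is large. So it is a quotient of Pochhammer symbols and does not depend on the order of the steps. The {\it Plancherel measure} is defined on $\Sigma^r$ by
\begin{equation}\label{sigma}
d\sigma=m(\zeta)\,\frac{d\tau_1\cdots d\tau_r}{(2\pi)^r},\qquad m(\zeta)=\frac{\Delta_r(\zeta_1,\dots,\zeta_r)\,D(\zeta)}{k_1\cdots k_r},
\end{equation}
with the counting measure in $\lambda$. For example, the empty diagram has mass $1$, and for $\rho<-1$ the diagram with one box has mass
$$
\frac{zz'(2\rho+2)(2\rho+1-\theta)}{\theta(z-2\rho-1)(z'-2\rho-1)} .
$$

\begin{proposition}\label{positive}
The density $m(\zeta)$ is finite and positive on $\Sigma$.
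\end{proposition}

\begin{proof}
Consider a step which adds the box $\Box$ in row $i$. Put $x=\xi_i$ and $y=x+1<0$. The factors containing $s$ and $s'$ contribute
$$
\frac{(x+s)(x+s')}{(s-y)(s'-y)}=\frac{\pi(\Box)}{(s-y)(s'-y)}>0 .
$$
The rest of the first fraction in (\ref{V}) is negative both in $V_i^+(\xi)$ and in $V_i^-(\xi+\varepsilon_i)$, since $x<-1$ and $\rho_N<y<0$.

The factors with $j\le r$ are quotients of sums of squares. The factors with $j>r$ are positive as well. Indeed, the discrete coordinates are negative and decrease with gaps of at least $\theta$. The gap above row $i$ in $\xi$ and the gap below row $i$ in $\xi+\varepsilon_i$ are at least $\theta+1$. Thus $D>0$.

By (\ref{adm}) the numbers $s,s'$ are either positive or complex conjugate with positive real part. Therefore $\Delta_r$ is the square of a modulus, and $\Gamma(s-\rho_i)\Gamma(s'-\rho_i)>0$. Finally, $\Gamma(s+\rho_i)\Gamma(s'+\rho_i)>0$, because for large $l$ it equals the positive number $\Gamma(s+\rho_i+l)\Gamma(s'+\rho_i+l)$ divided by $\pi(i,1)\cdots\pi(i,l)$.
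\end{proof}

We now cut $\sigma$ down to $\Sigma_N$. Put $\sigma_N=G_N\sigma$, where
\begin{equation}\label{G}
G_N(\zeta)=\prod_{i=1}^N\frac{\Gamma(-\rho_{N+1}\pm\zeta_i)}{\Gamma(-\rho_{N+1}\pm\rho_i)}\ \text{ on }\Sigma_N,\qquad G_N=0\ \text{ outside }\Sigma_N .
\end{equation}

\begin{lemma}\label{Glemma}
On $\Sigma_N$ we have $0<G_N\le G_{N+1}\le1$, and $G_N\to1$ pointwise on $\Sigma$. The polynomials $\mathcal P_N$ are dense in $L^2(\chi\sigma_N)$ for every function $\chi\ge0$ of polynomial growth.
\end{lemma}

\begin{proof}
With $B=-\rho_{N+1}=\theta N-\rho$ the $i$-th factor in (\ref{G}) equals
$$
\prod_{l\ge0}\frac{(B+l)^2-\rho_i^2}{(B+l)^2-\zeta_i^2}.
$$
Since $\zeta_i^2\le\rho_i^2<B^2$, it lies in $(0,1]$ and increases to $1$ as $B$ grows. Only the rows with $\zeta_i\ne\rho_i$ contribute, which proves the first claim.

By Stirling's formula the density of $\sigma_N$ decays exponentially in $\tau$. Write $\zeta_i^2=\rho_N^2-y_i^2$ with real $y_i$ and symmetrise $\chi\sigma_N$ under permutations and sign changes of the $y_i$. We get a measure on $\mathbb R^N$ with an exponential moment, and for such measures polynomials are dense. Averaging over the group gives the second claim.
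\end{proof}

Introduce the difference operator
\begin{equation}\label{Z}
Zf(\zeta)=\sum_{i\le N,\,\pm}W_i^\pm(\zeta)\big(f(\zeta\pm\varepsilon_i)-f(\zeta)\big),\qquad W_i^\pm=(\pm\zeta_i-\rho_{N+1})V_i^\pm .
\end{equation}
It preserves $\mathcal P_N$, since the poles cancel by symmetry, and it depends polynomially on the parameters.

\begin{proposition}\label{symm}
For $f,g\in\mathcal P_N$ we have $\int fZg\,d\sigma_N=\int gZf\,d\sigma_N$. This holds for all $\theta>0$ and all complex $z,z'$ with $\rho<\min(0,\Re z,\Re z')$.
\end{proposition}

\begin{proof}
It is enough to consider generic parameters. Indeed, increase $\rho$ slightly and perturb the other parameters by much less. The set of components of $\Sigma_N$ does not change. The factors of $D$ stay regular by the previous proof. The quotient $\Gamma(\rho_r+\ii\tau)/\Gamma(2\ii\tau)$ stays bounded near $\tau=0$, even if $\rho_r$ approaches an integer. So dominated convergence applies.

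Put $m_N=G_Nm$ and $J(\zeta,\xi)=f(\zeta)g(\xi)-g(\zeta)f(\xi)$. Then
$$
fZg-gZf=\sum_{i,\pm}W_i^\pm(\zeta)J(\zeta,\zeta\pm\varepsilon_i).
$$
From (\ref{balance}) and (\ref{G}) we get
$$
m_N(\zeta)W_i^+(\zeta)=m_N(\zeta+\varepsilon_i)W_i^-(\zeta+\varepsilon_i).
$$
As $J$ is antisymmetric, the moves in the discrete rows cancel in pairs, except for those which leave $\Sigma$. On $\Sigma^{r-1}$, where $1\le r\le N$, the latter add a box to row $r$ when $-1<\zeta_r<0$. We show that they are cancelled by the moves in the continuous rows on $\Sigma^r$.

On $\Sigma^r$ the density $m_N$ is invariant under permutations and sign changes of $\zeta_1,\dots,\zeta_r$. So the $2r$ continuous moves combine into the integral of
$$
\Theta(\zeta_r)=m_N(\zeta)W_r^+(\zeta)J(\zeta,\zeta+\varepsilon_r)
$$
against $d\zeta_r/2\pi\ii$ over the whole imaginary axis, followed by integration over $\tau_1>\dots>\tau_{r-1}>0$. Up to a factor independent of $\zeta_r$ we have $m_NW_r^+=\eta(1+\zeta_r)\eta(-\zeta_r)$, where
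$$
\eta(x)=\frac{\Gamma(x+s)\Gamma(x+s')\Gamma(x+\rho_N)}{\Gamma(2x)}\prod_{j\le N,\ j\ne r}\frac{\Gamma(\theta+x\pm\zeta_j)}{\Gamma(x\pm\zeta_j)} .
$$
Since $f$ and $g$ are even, it follows that $\Theta(-1-\zeta_r)=-\Theta(\zeta_r)$.

In the strip $0\le\Re x\le1$ the poles of $\eta$ can come only from
$$
\Gamma(x+\rho_N)\prod_{j=r+1}^N\frac{\Gamma(\theta+x+\zeta_j)}{\Gamma(x+\zeta_j)}=\Gamma(x+\rho_r+\lambda_{r+1})\prod_{j=r+1}^N\ \prod_{l=1}^{\lambda_j-\lambda_{j+1}}\frac1{x+\zeta_j-l}.
$$
The poles of the double product have $x>1$. Thus there is at most one pole in the strip. It is $x=-\zeta^*$, where $\zeta^*=\rho_r+\lambda_r\in(-1,0)$ with an integer $\lambda_r\ge\lambda_{r+1}$. Shift the contour to $\Re\zeta_r=-1$. By the antisymmetry of $\Theta$ the new integral is minus the old one, and the residues at $\zeta^*$ and $-1-\zeta^*$ are equal. Hence the integral equals $\Res_{\zeta_r=\zeta^*}\Theta$, or zero if there is no pole.

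It remains to note that the residue at $\zeta_r=\zeta^*$ of the density $m$ on $\Sigma^r$ is minus the density on $\Sigma^{r-1}$ at the point with discrete part $(\lambda_r,\lambda_{r+1},\dots)$. For the empty diagram this is (\ref{res}). In general we multiply (\ref{res}) by the rational function $\Delta_N(\xi+\lambda)/\Delta_N(\xi)$, which is regular at $(\xi_r,\xi_{r+1},\dots)=(\rho_r,\rho_{r+1},\dots)$. So $\Res\Theta$ is exactly minus the term of the move which leaves $\Sigma^{r-1}$.\end{proof}

\section{Cauchy kernel and continuous dual Hahn polynomials}

Let $\mathbb Y_N$ be the set of partitions with at most $N$ rows. We use the variables $x_i=1+t_i$, $i\le N$, and the normalised Jack polynomials $\tilde P_\mu=P_\mu/P_\mu(1^N)$. Define the coefficients $\binom\mu\kappa$ and $A(\mu,\nu)$ by
$$
\tilde P_\mu(x)=\sum_{\kappa\subseteq\mu}\binom\mu\kappa\tilde P_\kappa(t),\qquad (x_1+\dots+x_N)\tilde P_\mu=\sum_{\nu=\mu+\Box}A(\mu,\nu)\tilde P_\nu .
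$$
The following facts are standard \cite{Ma,Ka,OO1}. The coefficients $\binom\mu\kappa$ are non-negative and $\binom\mu\mu=1$. The operator $\partial=\sum\partial/\partial x_i$ sends $\tilde P_\mu$ to $\sum_\Box\binom{\mu}{\mu-\Box}\tilde P_{\mu-\Box}$. For $\nu=\mu+\Box\in\mathbb Y_N$ we have
\begin{equation}\label{dmu}
d_\mu A(\mu,\nu)=d_\nu\binom\nu\mu>0,\qquad d_\mu=\frac{P_\mu(1^N)}{\prod_{(i,j)\in\mu}(\mu_i-j+\theta(\mu'_j-i)+1)} .
\end{equation}

Let $Y=\sum_a(p_{a+1}+p_a)\partial_a$. From (\ref{L}) we see that
\begin{equation}\label{comm}
[\mathcal L,p_1]=2Y+(2\rho+1)p_1+zz'/\theta .
\end{equation}

\begin{lemma}\label{kernel}
The kernel (\ref{Cauchy}) satisfies $(Y+\theta Np_1)\Phi=\sum x_i\partial_{x_i}\Phi$ and $\mathcal L\Phi=\mathcal K\Phi$, where
\begin{equation*}
\begin{split}
\mathcal K={}&\sum_{i=1}^N\Big[t_i^2x_i\partial_{x_i}^2+\big((1+z+z')t_i^2+(2\rho+1)t_i\big)\partial_{x_i}+zz't_i\Big]\\
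&+2\theta\sum_{i<j}t_it_j\frac{x_i\partial_{x_i}-x_j\partial_{x_j}}{x_i-x_j}.
\end{split}
\end{equation*}
\end{lemma}

\begin{proof}
Put $R(t)=\sum p_at^{a-1}$, so that $H'=\theta RH$. Then $Y\log H=\theta xR-\theta p_1$, which gives the first identity. Formula (\ref{L}) gives
$$
\mathcal L\log H=\theta^2t^2xR^2+\theta(1-\theta)t^2(xR)'+\theta\big((z+z')t^2+(2\rho+1)t\big)R+zz't .
$$
We also have
$$
\sum_{a,b}(p_{a+b}+p_{a+b-1})\,\partial_a\log H(t_i)\,\partial_b\log H(t_j)=\theta^2t_it_j\frac{x_iR(t_i)-x_jR(t_j)}{t_i-t_j},
$$
which equals $\theta^2t_i^2(xR)'(t_i)$ for $i=j$. The sum of all these terms is $\mathcal L\Phi/\Phi$, and it agrees with $\mathcal K\Phi/\Phi$.
\end{proof}

Put $C_N=s+s'+\theta(N-1)$. Then $C_N+c(\Box)>0$ for the boxes in the first $N$ rows.

\begin{lemma}\label{rates}
We have $\mathcal K\tilde P_\mu=\sum_\nu q(\mu,\nu)\tilde P_\nu$, where the only non-zero entries are
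$$
q(\mu,\mu+\Box)=\pi(\Box)A(\mu,\mu+\Box),\qquad q(\mu,\mu-\Box)=(C_N+c(\Box))\binom{\mu}{\mu-\Box},
$$
$$
q(\mu,\mu)=-4\sum_{\Box\in\mu}c(\Box)-(1+2\rho+2C_N)|\mu|-Nzz'.
$$
The rows of $q$ sum to zero.
\end{lemma}

\begin{proof}
The Jack polynomial $P_\mu$ is an eigenfunction of
$$
S=\frac12\sum_i x_i^2\partial_{x_i}^2+\theta\sum_{i<j}x_ix_j\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j}
$$
with eigenvalue $\sum_{\Box\in\mu}c(\Box)$. Let $e$ be multiplication by $\sum x_i$. Direct computation gives $[S,e]=\sum x_i^2\partial_{x_i}$ and shows that the parts of $\mathcal K$ of degrees $1$, $0$ and $-1$ in $x$ are
$$
[S,[S,e]]+(z+z')[S,e]+zz'e,
$$
$$
-4S-(1+2\rho+2C_N)\sum x_i\partial_{x_i}-Nzz',\qquad [\partial,S]+C_N\partial .
$$
This gives the entries of $q$. For the last claim put $x_1=\dots=x_N=1$.
\end{proof}

Thus $q$ is the matrix of rates of a birth and death chain on $\mathbb Y_N$. To diagonalise it, define a linear functional $\psi_\zeta$ on symmetric polynomials in $N$ variables by $\psi_\zeta(P_\kappa(t))=I_\kappa(\zeta)/\gamma_\kappa$, where $\zeta=(\zeta_1,\dots,\zeta_N)$. Put
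\begin{equation}\label{psi}
\psi^N_\mu(\zeta)=\psi_\zeta(\tilde P_\mu(x))=\sum_{\kappa\subseteq\mu}\binom\mu\kappa\frac{I_\kappa(\zeta)}{\gamma_\kappa P_\kappa(1^N)} .
\end{equation}
These are the {\it continuous dual Hahn polynomials}. They are real and form a basis of $\mathcal P_N$. We omit the index $N$ when it is fixed.

\begin{proposition}\label{bisp}
For $\mu\in\mathbb Y_N$ we have
$$
Z\psi_\mu=|\mu|\psi_\mu,\qquad E\psi_\mu=\sum_\nu q(\mu,\nu)\psi_\nu .
$$
\end{proposition}

\begin{proof}
Both identities are rational in $\zeta$ and continuous in the parameters. So we may assume that the parameters are generic and that $\zeta$ is a partition $\lambda\in\mathbb Y_N$. Then $\varphi_\lambda=\psi_\lambda(\Phi)$, where $\psi_\lambda$ denotes the functional.

By Lemma \ref{kernel} the equation $\mathcal L\varphi_\lambda=E(\lambda)\varphi_\lambda$ reads $\psi_\lambda(\mathcal K\Phi)=E(\lambda)\psi_\lambda(\Phi)$. The $Q_\kappa$ are linearly independent, so $\psi_\lambda\circ\mathcal K=E(\lambda)\psi_\lambda$. Applying this to $\tilde P_\mu(x)$ gives the second identity.

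Next, $E(\lambda\pm\varepsilon_i)-E(\lambda)=1\pm2\zeta_i$. Hence (\ref{Pieri}) and (\ref{comm}) give
$$
Y\varphi_\lambda=\sum_{i,\pm}(\pm\zeta_i-\rho)V_i^\pm(\varphi_{\lambda\pm\varepsilon_i}-\varphi_\lambda)+\text{const}\cdot\varphi_\lambda .
$$
The constant is zero, as one sees by setting all $p_a=0$. Adding $\theta Np_1\varphi_\lambda$ replaces $-\rho$ by $-\rho_{N+1}$, which removes the term $i=N+1$. So
$$
(Y+\theta Np_1)\varphi_\lambda=\sum_{i\le N,\,\pm}W_i^\pm(\varphi_{\lambda\pm\varepsilon_i}-\varphi_\lambda).
$$
The first identity now follows from Lemma \ref{kernel} in the same way as the second.
\end{proof}

\begin{thm}\label{orth}
The polynomials $\psi_\mu$, $\mu\in\mathbb Y_N$, form an orthogonal basis of $L^2(\sigma_N)$, and
\begin{equation}\label{MN}
\int\psi_\mu^2\,d\sigma_N=\frac1{M_N(\mu)},\qquad M_N(\mu)=M_N(\emptyset)\frac{[z]_\mu[z']_\mu}{[C_N]_\mu}\,d_\mu ,
\end{equation}
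where the constant $M_N(\emptyset)$ makes $M_N$ a probability measure on $\mathbb Y_N$.
\end{thm}

\begin{proof}
By Propositions \ref{symm} and \ref{bisp} the polynomials with different $|\mu|$ are orthogonal. Split the multiplication by $E$ as $E_++E_0+E_-$ according to the change of $|\mu|$. Then $E_0$ is symmetric and $E_+$ is adjoint to $E_-$.

By Lemma \ref{rates} the operator $E_0$ is diagonal, and its eigenvalue changes by $-4c(\Box)+\text{const}$ when the box $\Box$ is added. For a polynomial $F$ let $E_\pm^F$ be obtained from $E_\pm$ by multiplying the entry which adds or removes $\Box$ by $F(c(\Box))$. Repeated commutators with $E_0$ show that $E_+^F$ is adjoint to $E_-^F$.

Let $\mu=\kappa+\Box$ and $|\nu|=|\mu|$. Since $\theta>0$, the boxes which can be added to a given diagram have distinct contents, and so do those which can be removed. Choose $F$ equal to $1$ at $c(\Box)$ and to $0$ at the other contents which occur for $\kappa$ and $\nu$. Then
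$$
q(\kappa,\mu)\int\psi_\mu\psi_\nu\,d\sigma_N=q(\nu,\nu-\Box')\int\psi_\kappa\psi_{\nu-\Box'}\,d\sigma_N ,
$$
where $c(\Box')=c(\Box)$. The right hand side is zero if $\nu$ has no such removable box. By induction on $|\mu|$ it is zero unless $\nu-\Box'=\kappa$, and then $\nu=\mu$. This proves orthogonality.

For $\nu=\mu$ the same equation says that the inverse squared norms $M_N$ satisfy
\begin{equation}\label{rev}
M_N(\kappa)q(\kappa,\mu)=M_N(\mu)q(\mu,\kappa).
\end{equation}
Together with (\ref{dmu}) this gives (\ref{MN}). Completeness follows from Lemma \ref{Glemma}. Finally, the point $\emptyset\in\Sigma^0$ has $\sigma_N$-mass $1$ and $\psi_\mu(\emptyset)=1$. Parseval's identity for the indicator function of this point gives $\sum_\mu M_N(\mu)=1$.
\end{proof}

We have obtained a unitary operator
$$
\mathcal F_N:\ell^2(\mathbb Y_N,M_N)\to L^2(\sigma_N),\qquad \mathcal F_Nh=\sum_\mu M_N(\mu)h(\mu)\psi_\mu .
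$$
Its inverse is given by $h(\mu)=\int\mathcal F_Nh\cdot\psi_\mu\,d\sigma_N$.

\begin{lemma}\label{growth}
Fix $N$. Then $M_N(\mu)\ge C^{-1}(1+|\mu|)^{-C}$ for some $C$. For $\zeta$ in a compact subset of $\mathbb C^N$ we have $|\psi_\mu(\zeta)|\le Ce^{C\sqrt{|\mu|}}$, with $C$ depending on the subset.
\end{lemma}

\begin{proof}
We have $P_\mu(1^N)\ge1$, and the denominator in (\ref{dmu}) is at most $\prod_i(1+\theta N)_{\mu_i}$. So the first claim follows from (\ref{MN}) and Stirling's formula.

On $\Sigma^N\cap\Sigma_N$ the function $\psi_\mu$ is a polynomial in $\tau$ of degree $d=2|\mu|$, and we may assume $d>0$. Let $T$ be the maximum of its modulus on the cube $|\tau_i|\le\sqrt d$. By Markov's inequality the modulus is at least $T/2$ on a cube of side $C^{-1}d^{-2}$ inside it. The density of $\sigma_N$ is bounded below by $C^{-1}e^{-C|\tau|}$ times a power of the distance to the walls $\tau_i=0$, $\tau_i=\pm\tau_j$. Hence $T\le Ce^{C\sqrt d}M_N(\mu)^{-1/2}$. By the Bernstein-Walsh inequality in each variable, the modulus on a fixed compact subset of $\mathbb C^N$ is at most $Te^{Cd/\sqrt d}$.
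\end{proof}

We now compare different $N$. For $N'\ge N$ and $\mu\in\mathbb Y_{N'}$ define $K^{N'}_N(\mu,\kappa)$ by
$$
\tilde P_\mu(x_1,\dots,x_N,1,\dots,1)=\sum_{\kappa\in\mathbb Y_N}K_N^{N'}(\mu,\kappa)\tilde P_\kappa(x_1,\dots,x_N).
$$
By the branching rule this is a stochastic matrix supported on $\kappa\subseteq\mu$. It maps functions on $\mathbb Y_N$ to functions on $\mathbb Y_{N'}$.

\begin{proposition}\label{links}
For $h\in\ell^2(M_N)$ the function $K_N^{N'}h$ lies in $\ell^2(M_{N'})$, and
\begin{equation}\label{link}
G_{N'}\mathcal F_{N'}(K_N^{N'}h)=G_N\mathcal F_Nh .
\end{equation}
Moreover, $M_{N'}K^{N'}_N=M_N$.
\end{proposition}

\begin{proof}
Let $\zeta\in\Sigma_N$. By the stability of $P_\kappa$ and $I_\kappa$, the functional $\psi_\zeta$ in $N'$ variables first sets $t_{N+1}=\dots=t_{N'}=0$ and then applies $\psi_\zeta$ in $N$ variables. Therefore
\begin{equation}\label{psilink}
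\psi_\mu^{N'}(\zeta)=\sum_\kappa K_N^{N'}(\mu,\kappa)\psi^N_\kappa(\zeta),\qquad\zeta\in\Sigma_N .
\end{equation}
It follows that
$$
(K_N^{N'}h)(\mu)=\int\mathcal F_Nh\cdot\psi_\mu^{N'}\,d\sigma_N=\int\frac{G_N}{G_{N'}}\mathcal F_Nh\cdot\psi_\mu^{N'}\,d\sigma_{N'} .
$$
Since $G_N\le G_{N'}$, the function $G_NG_{N'}^{-1}\mathcal F_Nh$ lies in $L^2(\sigma_{N'})$. This proves (\ref{link}). At the point $\zeta=\emptyset$ formula (\ref{link}) gives the last claim.
\end{proof}

\section{Plancherel theorem}

Equip the set $\Omega$ defined by (\ref{Omega}) with the product topology. The subsets $\{p_1\le R\}$ are compact. At a point $\omega\in\Omega$ the series $H(t)$ becomes the function
$$
H_\omega(t)=e^{\theta p_1t}\prod_i\frac{e^{-\theta u_it}}{(1-u_it)^\theta}\prod_je^{v_jt}(1-v_jt),
$$
which is holomorphic for $\Re t<1/u_1$ and determines $\omega$. Define continuous functions $e^N_\mu$ on $\Omega$ by
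\begin{equation}\label{emu}
\prod_{i=1}^NH_\omega(x_i-1)=\sum_{\mu\in\mathbb Y_N}e^N_\mu(\omega)\tilde P_\mu(x).
\end{equation}
We need the following case of the main theorem of \cite{OO}.

\begin{thm}\label{OOthm} (Okounkov, Olshanski)
Let $\mu(N')\in\mathbb Y_{N'}$ be a sequence of partitions. Suppose that for every $N$ the polynomials $\tilde P_{\mu(N')}(x_1,\dots,x_N,1,\dots,1)$ converge uniformly on the torus $|x_i|=1$ as $N'\to\infty$. Then the limits are given by (\ref{emu}) for the point $\omega\in\Omega$ with
$$
\theta u_i=\lim\frac{\mu_i(N')}{N'},\qquad -v_j=\lim\frac{\mu'_j(N')}{N'},\qquad \theta p_1=\lim\frac{|\mu(N')|}{N'} .
$$
Every point of $\Omega$ arises in this way.
\end{thm}

In particular, $e^N_\mu\ge0$ and $\sum_\mu e^N_\mu=1$. Putting all $x_i=1+\frac1{2R}$ in (\ref{emu}) we get
\begin{equation}\label{tail}
\sum_\mu e_\mu^N(\omega)\Big(1+\frac1{2R}\Big)^{|\mu|}\le e^{\theta N}\quad\text{ if }p_1\le R .
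\end{equation}
For a function $h$ on $\mathbb Y_N$ put $K_Nh=\sum_\mu h(\mu)e^N_\mu$. Then $K_N=K_{N'}K_N^{N'}$.

The span $\mathcal D$ of all $e_\mu^N$, $N\ge1$, will be the domain of our operators. By (\ref{emu}) it is the algebra generated by the functions $e^1_{(l)}$, $l\ge0$. These are bounded, separate points and sum to $1$. Hence $\mathcal D$ is dense in $L^2$ of any probability measure on $\Omega$, and such a measure is determined by its integrals on $\mathcal D$.

By (\ref{Cauchy}) a function from $\mathcal D$ is given near the vertex $p_1=0$ by a convergent series in the $Q_\kappa$. It is determined by this series, because it is analytic along the rays $\epsilon\omega$, $0\le\epsilon\le1$. The operators $\mathcal L_g$ are applied to it through this series.

\begin{proposition}\label{measure}
There is a unique probability measure $M$ on $\Omega$ with $\int e^N_\mu\,dM=M_N(\mu)$ for all $N$ and $\mu$. For $h\in\ell^2(M_N)$ we have
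\begin{equation}\label{mart}
\|K_Nh\|_{L^2(M)}=\lim_{N'\to\infty}\|K_N^{N'}h\|_{\ell^2(M_{N'})} .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{links} there is a random sequence $\mu(1),\mu(2),\dots$ in which $\mu(N)$ has the law $M_N$, and has the conditional law $K_N^{N+1}(\mu(N+1),\cdot)$ given all later terms. For $h\in\ell^2(M_N)$ the sequence $(K_N^{N'}h)(\mu(N'))$ is a reversed martingale. So it converges almost surely and in $L^2$.

Take for $h$ the indicator functions of the diagrams $\kappa\in\mathbb Y_N$. The sum of the limits is at most $1$ and has expectation $1$, so it equals $1$ almost surely. Therefore the probability vectors $K_N^{N'}(\mu(N'),\cdot)$ converge in $\ell^1$. Since $|\tilde P_\kappa|\le1$ on the torus, Theorem \ref{OOthm} applies, and the limits are $e^N_\kappa(\omega)$ for a random point $\omega$. Its law $M$ has the required integrals, and convergence in $L^2$ gives (\ref{mart}). Uniqueness was noted above.
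\end{proof}

{\bf Remark.} The weights $M_N(\mu)$ are proportional to the terms of the Gauss hypergeometric series in Jack polynomials at the point $1^N$. They are the members of Olshanski's family \cite{Ol1} which are supported on partitions.

We can now extend the series (\ref{binom}) to the whole of $\Omega$.

\begin{proposition}\label{eigen}
For $\zeta\in\Sigma_N$ the series
\begin{equation}\label{phi}
\varphi_\zeta(\omega)=\sum_{\mu\in\mathbb Y_N}\psi^N_\mu(\zeta)\,e_\mu^N(\omega)
\end{equation}
converges absolutely and locally uniformly in $\zeta$ and $\omega\in\Omega$. Its sum does not depend on $N$. For small $p_1$ it is equal to the sum of the series (\ref{binom}). If $\zeta$ is a partition, this equality holds on all of $\Omega$.
\end{proposition}

\begin{proof}
Convergence follows from Lemma \ref{growth} and (\ref{tail}). Independence of $N$ follows from (\ref{psilink}).

Expanding (\ref{emu}) in $t$ and comparing with (\ref{Cauchy}) we get
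$$
\sum_\mu\binom\mu\kappa e_\mu^N=P_\kappa(1^N)Q_\kappa .
$$
So substitution of (\ref{psi}) into (\ref{phi}) gives (\ref{binom}), provided that the series $\sum_\kappa|I_\kappa(\zeta)|Q_\kappa/\gamma_\kappa$ converges. For a partition it is a finite sum. In general we have
$$
\tilde P_\kappa(t)=\sum_\nu(-1)^{|\kappa|-|\nu|}\binom\kappa\nu\tilde P_\nu(x),\qquad\sum_\nu\binom\kappa\nu=2^{|\kappa|}.
$$
By Lemma \ref{growth} this implies $|I_\kappa(\zeta)|/\gamma_\kappa\le CP_\kappa(3,\dots,3)$. Hence the series is dominated by $CH_\omega(3)^N$, which is finite for small $p_1$.
\end{proof}

The following theorem is our main result.

\begin{thm}\label{main}
Let the parameters satisfy (\ref{adm}).

{\em i)} The transform
\begin{equation}\label{F}
\mathcal Ff(\zeta)=\int_\Omega f(\omega)\varphi_\zeta(\omega)\,dM(\omega),
\end{equation}
defined for square integrable $f$ with compact support, extends to a unitary operator from $L^2(\Omega,M)$ onto $L^2(\Sigma,\sigma)$, where $\sigma$ is the measure (\ref{sigma}).

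{\em ii)} We have $\mathcal Fe^N_\mu=M_N(\mu)G_N\psi^N_\mu$. For $f\in\mathcal D$ and every $\omega\in\Omega$ the inversion formula holds:
$$
f(\omega)=\int_\Sigma\mathcal Ff(\zeta)\,\varphi_\zeta(\omega)\,d\sigma(\zeta).
$$

{\em iii)} Every quantum integral $\mathcal L_g$ preserves $\mathcal D$, and $\mathcal F\mathcal L_gf=g\,\mathcal Ff$ for $f\in\mathcal D$. For real $g$ the operator $\mathcal L_g$ is essentially self-adjoint on $\mathcal D$. The joint spectrum of these operators is simple.
\end{thm}

\begin{proof}
We first define $\mathcal F$ on the functions $K_Nh$, $h\in\ell^2(M_N)$, by
\begin{equation}\label{Fdef}
\mathcal F(K_Nh)=G_N\mathcal F_Nh .
\end{equation}
By (\ref{link}) this is compatible with increasing $N$, and
$$
\|K_N^{N'}h\|^2=\int_{\Sigma_N}\frac{|G_N\mathcal F_Nh|^2}{G_{N'}}\,d\sigma .
$$
Let $N'\to\infty$. The left hand side tends to $\|K_Nh\|^2$ by (\ref{mart}). The right hand side tends to $\int|G_N\mathcal F_Nh|^2d\sigma$ by Lemma \ref{Glemma} and dominated convergence. Thus (\ref{Fdef}) is a well-defined isometry on a subspace containing $\mathcal D$, and it extends to $L^2(M)$.

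The range of $\mathcal F$ contains $G_N\mathcal P_N$, which is dense in $L^2(\Sigma_N,\sigma)$ by Lemma \ref{Glemma}. The sets $\Sigma_N$ exhaust $\Sigma$, so $\mathcal F$ is unitary.

Taking adjoints in (\ref{Fdef}) we find that for every $f\in L^2(M)$
\begin{equation}\label{adj}
\mathcal Ff|_{\Sigma_N}=\mathcal F_N(K_N^*f)=\sum_\mu\psi_\mu^N\int fe^N_\mu\,dM ,
\end{equation}
where the series converges in $L^2(\sigma_N)$. If $f$ has compact support, then by Proposition \ref{eigen} it also converges pointwise to the integral (\ref{F}). This proves i).

The first formula in ii) is a case of (\ref{Fdef}). By (\ref{phi}) and Theorem \ref{orth},
\begin{equation}\label{inv}
M_N(\mu)\int\psi_\mu\,\varphi_\zeta(\omega)\,d\sigma_N=M_N(\mu)\sum_\nu e_\nu^N(\omega)\int\psi_\mu\psi_\nu\,d\sigma_N=e^N_\mu(\omega).
\end{equation}
The interchange is justified because $\sum_\nu e^N_\nu(\omega)M_N(\nu)^{-1/2}$ converges, by Lemma \ref{growth} and (\ref{tail}). This proves ii).

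Formula (\ref{inv}) also holds coefficient by coefficient for the series in $Q_\kappa$. Indeed, by orthogonality
$$
M_N(\mu)\int\psi_\mu\frac{I_\kappa}{\gamma_\kappa}\,d\sigma_N
$$
is the coefficient of $\tilde P_\mu(x)$ in $P_\kappa(t)$. By (\ref{Cauchy}) and (\ref{emu}) this is the coefficient of $Q_\kappa$ in $e^N_\mu$. So for every $F\in\mathcal P_N$ the function $\mathcal F^{-1}(G_NF)\in\mathcal D$ has the series $\int F\varphi_\zeta\,d\sigma_N$. Since $\mathcal L_g\varphi_\zeta=g(\zeta)\varphi_\zeta$, we conclude that
$$
\mathcal L_g\mathcal F^{-1}(G_NF)=\mathcal F^{-1}(G_NgF).
$$
For real $g$ the space $(g\pm\ii)G_N\mathcal P_N$ is dense in $L^2(\Sigma_N,\sigma)$ by Lemma \ref{Glemma}. Hence $\mathcal L_g\pm\ii$ have dense ranges, and $\mathcal L_g$ is essentially self-adjoint. The joint spectrum is simple because $\Lambda^*$ separates the points of $\Sigma$.
\end{proof}

We keep the notation $\mathcal L$ for the self-adjoint closure.

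\begin{corollary}\label{spectrum}
The Jacobi symmetric functions $\varphi_\lambda$ with $\lambda_1<-\rho$ are square integrable. They form an orthogonal basis of the pure point subspace of $\mathcal L$, and $\|\varphi_\lambda\|^2=1/D(\lambda)$. On the orthogonal complement the spectrum of $\mathcal L$ is absolutely continuous and fills the ray $(-\infty,-\rho^2]$.
\end{corollary}

\begin{proof}
The atoms of $\sigma$ are the points $\lambda\in\Sigma^0$, with masses $D(\lambda)$. By (\ref{F}) the inverse transform of the indicator function of $\lambda$ is $D(\lambda)\varphi_\lambda$.

On $\Sigma^r$ with $r\ge1$ the function $E$ equals $-\sum_{i\le r}(\tau_i^2+\rho_i^2)$ plus a non-positive contribution of the discrete rows. For $r=1$ and empty $\lambda$ it takes all values less than $-\rho^2$.
\end{proof}

\begin{corollary}\label{Markov}
The operators $e^{T\mathcal L}$, $T\ge0$, form a Markov semigroup which is reversible with respect to $M$. Its spectral gap is $\rho^2$ for $-1\le\rho<0$ and $-2\rho-1$ for $\rho\le-1$.
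\end{corollary}

\begin{proof}
By Proposition \ref{bisp} and (\ref{rev}) the operator $\mathcal F_N$ transforms $q$, acting on finitely supported functions, into multiplication by $E$ on $\mathcal P_N$. So $q$ is essentially self-adjoint by Lemma \ref{Glemma}. Its closure is therefore the generator of the Dirichlet form
$$
\frac12\sum_{\mu\ne\nu}M_N(\mu)q(\mu,\nu)|h(\mu)-h(\nu)|^2,
$$
and $e^{Tq}$ preserves positivity.

By (\ref{Fdef}) and (\ref{adj}) we have $e^{T\mathcal L}K_N=K_Ne^{Tq}$ and $\mathcal FK_NK_N^*=G_N\mathcal F$. Hence for $f\ge0$
$$
e^{T\mathcal L}f=\lim_{N\to\infty}K_Ne^{Tq}K_N^*f\ge0 .
$$
The constant $1=\varphi_\emptyset$ is preserved. Each box added to a diagram in $\Sigma^0$ decreases $E$, and the first box gives $E=2\rho+1\ge-\rho^2$. So the value of the gap follows from Corollary \ref{spectrum}.
\end{proof}

\section{Deformed CMS operator of type $BC(m,n)$ as a degenerate case}

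Let $m,n\ge1$. Choose real $\alpha,\beta$ and put
$$
z=\theta m-n,\qquad z'=z+\alpha+1-\theta,\qquad 2\rho=z+z'+\beta-\theta .
$$
Then $\pi(m+1,n+1)=0$. Let $X\subset\Omega$ be the subset where $u_{m+1}=v_{n+1}=0$ and $p_1=\sum u_i-\theta^{-1}\sum v_j$. By \cite[Section 5]{SV} the operator $\mathcal L$ restricts to $X$ as the deformed CMS operator of type $BC(m,n)$. It can be written as
$$
\mathcal L^{(m,n)}=\sum_{i=1}^mw^{-1}\partial_{u_i}u_i(1+u_i)w\,\partial_{u_i}-\theta\sum_{j=1}^nw^{-1}\partial_{v_j}v_j(1+v_j)w\,\partial_{v_j},
$$
where
\begin{equation*}
\begin{split}
w={}&\prod_iu_i^\alpha(1+u_i)^\beta\prod_j|v_j|^{-\alpha/\theta}(1+v_j)^{-\beta/\theta}\\
&\times\prod_{i<i'}|u_i-u_{i'}|^{2\theta}\prod_{j<j'}|v_j-v_{j'}|^{2/\theta}\prod_{i,j}(u_i-v_j)^{-2}.
\end{split}
\end{equation*}
This operator is elliptic in the interior of $X$. We replace (\ref{adm}) by the conditions
\begin{equation}\label{adm2}
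\begin{gathered}
\theta>0,\qquad-1<\alpha<\theta,\qquad\rho<\min(0,z,z'),\\
(\theta i-j)(\theta i-j+\alpha+1-\theta)>0\quad\text{for }1\le i\le m,\ 1\le j\le n .
\end{gathered}
\end{equation}
They hold, for example, when $\theta$ is irrational, $\alpha$ is close to $\theta-1$ and $\beta$ is sufficiently negative. They imply that $\pi>0$ on the boxes of the fat hook, that is, on the boxes with $i\le m$ or $j\le n$. Let $\mathbb H$ be the set of partitions contained in the fat hook. Let $\Sigma(m,n)$ be the set of $\zeta\in\Sigma^r$, $r\le m$, with $\lambda_{m+1}\le n$.

\begin{thm}\label{deformed}
Under the conditions (\ref{adm2}) the weight $w$ is integrable on $X$, and (\ref{sigma}) is a non-negative measure carried by $\Sigma(m,n)$. Theorem \ref{main} and its corollaries hold for $\mathcal L^{(m,n)}$, with $\Omega$ replaced by $X$, $M$ by the normalised measure $w\,du\,dv$, $\Sigma$ by $\Sigma(m,n)$, and all partitions taken from $\mathbb H$. The bound states are the super Jacobi polynomials with $\lambda_1<-\rho$.
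\end{thm}

\begin{proof}
We go through the previous sections. Since $s+\rho_{m+1}=-n$, we have $1/k_{m+1}=0$. Also $D$ vanishes if the diagram contains the box $(m+1,n+1)$. On $\Sigma(m,n)$ the proof of Proposition \ref{positive} applies. Proposition \ref{symm} was proved for these parameters.

For $\kappa\notin\mathbb H$ the polynomial $I_\kappa$ vanishes on $\Sigma(m,n)$, because it vanishes on $\mathbb H$. The function $Q_\kappa$ vanishes on $X$ by \cite[Section 4]{SV}. Hence so does $e^N_\kappa$, whose series contains only $Q_\nu$ with $\nu\supseteq\kappa$.

The polynomials $\psi_\mu$ with $\mu\in\mathbb H\cap\mathbb Y_N$ are well defined and span the restriction of $\mathcal P_N$ to the support of $\sigma_N$. Proposition \ref{bisp} holds for them on this support by continuity in the parameters. Indeed, when $\mu+\Box\notin\mathbb H$ the limit of $\pi(\Box)\psi_{\mu+\Box}$ is a combination of $I_\kappa$ with $\kappa\notin\mathbb H$. So Theorem \ref{orth} and Proposition \ref{links} hold on $\mathbb H$.

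In Lemma \ref{growth} we use the components of $\Sigma(m,n)\cap\Sigma_N$ with $r=\min(m,N)$. Every point of $\Sigma(m,n)\cap\Sigma_N$ lies on the complexification of one of them, which is all that is needed later. The random diagrams $\mu(N)$ stay in $\mathbb H$, so $M$ is carried by $X$ by Theorem \ref{OOthm}. The rest of Section 5 is unchanged. It remains to identify $M$.

Order the distances between consecutive points among $u_i$, $0$, $v_j$, $-1$ by size. On each of the resulting sectors $w$ is comparable to a monomial, so integrability is a matter of power counting. When $i$ of the variables $u$ and $j$ of the variables $v$ tend to $0$ together, the form $w\,du\,dv$ has degree
$$
\theta^{-1}(\theta i-j)(\theta i-j+\alpha+1-\theta).
$$
This is positive by (\ref{adm2}), also when $i=0$ or $j=0$. At $v=-1$ we use $\theta-\beta=s+s'>0$. When $i$ of the variables $u$ tend to infinity, the degree is $2(\rho_1+\dots+\rho_i)<0$. Thus $w$ is integrable. Let $M'$ be its normalisation.

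For $f=e^N_\kappa$ we have $w\mathcal L^{(m,n)}f=\mathrm{div}(w\xi)$, where
$$
\xi=\sum_i u_i(1+u_i)f_{u_i}\partial_{u_i}-\theta\sum_j v_j(1+v_j)f_{v_j}\partial_{v_j}.
$$
This vector field is smooth and tangent to all facets of $X$. By Lemma \ref{kernel} we also have $\xi(p_1)=Yf=O(1+p_1)$. Therefore $\xi$ has bounded derivatives on the usual cut-off functions near the facets and at infinity. As $w$ is integrable, integration by parts gives $\int\mathcal L^{(m,n)}f\,dM'=0$.

By Lemmas \ref{kernel} and \ref{rates} we have $\mathcal Le_\kappa^N=\sum_\mu q(\mu,\kappa)e_\mu^N$. So the probability vector $M'_N(\mu)=\int e^N_\mu\,dM'$ satisfies $M'_Nq=0$. The chain with rates $q$ on $\mathbb H\cap\mathbb Y_N$ is irreducible and has the invariant distribution $M_N$. It does not explode, since $e^{Tq}1=1$. Hence it is recurrent and its invariant distribution is unique. This gives $M_N'=M_N$ for all $N$, and so $M'=M$.
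\end{proof}

{\bf Remark.} A Hilbert space for the trigonometric deformed operator of type $A$ was found by Atai, Halln\"as and Langmann \cite{AHL}, who integrate over complex tori. In Theorem \ref{deformed} the scalar product is given by a positive weight on a real domain. Additional terms in Fourier inversion on symmetric superspaces were found in low rank by Zirnbauer \cite{Z} and by Alldridge and Palzer \cite{AP}. The series $r<m$ are their analogues for general $\theta$.

\end{document}
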